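\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the pressure path metric theorem for parabolic families of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a bounded stable component of a family of polynomials cut out by parabolic relations, on which every critical point lies in an attracting or parabolic basin. Bianchi and He introduced a semi-definite pressure form on $\Omega$, and their main theorem states that it defines a path metric. We give a short proof of this theorem, including the construction of the form. We show that the form locally dominates the Euclidean metric on the coefficients. The main step is an application of Liouville's theorem in the linearizing coordinate of a single repelling cycle.
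\end{abstract}

\maketitle

\section{Introduction}

The Weil--Petersson metric on the Teichm\"uller space of a closed surface can be read from the second derivative of the topological pressure \cite{Bri10,McM08}. McMullen carried this description over to Blaschke products \cite{McM08}, and He and Nie to hyperbolic components of polynomials and rational maps \cite{HN23}. Pressure metrics also exist for surfaces with cusps \cite{Kao20}. In Sullivan's dictionary cusps correspond to parabolic cycles, and Bianchi and He \cite{BH24} constructed a pressure form on families of maps with such cycles.

All these forms are semi-definite because the pressure is convex. The difficulty is to show that they separate points. In this paper we do so for the polynomial families of \cite{BH24}, by a direct argument in the basin of infinity.

\subsection{Statement of results}
Fix $D\ge2$, and let ${\rm poly}^{cm}_D$ be the moduli space of degree $D$ polynomials with marked critical points. A \emph{parabolic subfamily} $\Lambda\subset{\rm poly}^{cm}_D$ is defined by finitely many relations (possibly none), each requiring that some $f^n$ have a fixed point whose multiplier is a given root of unity. A \emph{stable component} $\Omega$ is a connected component of the open subset of $\Lambda$ where all critical points are passive, that is, where their orbits form normal families. It is \emph{$\Lambda$-hyperbolic} if, for each map in $\Omega$, every critical point lies in the basin of an attracting or parabolic cycle. It is \emph{bounded} if $\Omega\Subset\Lambda$.

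Fix $\eta\in(0,\log D)$. Let $J_\lambda$ be the Julia set of $f_\lambda$, and define the \emph{Bowen function} $\delta=\delta_\eta$ by
\[
\cP\big(-\delta(\lambda)\log|f'_\lambda|\big)=\eta,
\]
where $\cP$ is the pressure on $J_\lambda$. Given $\lambda_0$, let $\nu$ be the equilibrium state of $-\delta(\lambda_0)\log|f'_{\lambda_0}|$, and let $\Psi_\lambda\colon J_{\lambda_0}\to J_\lambda$ be the conjugacy given by the holomorphic motion. The \emph{Hessian form} $\langle\cdot,\cdot\rangle_G$ at $\lambda_0$ is the Hessian of
\[
G_{\lambda_0}(\lambda)=\delta(\lambda)\int\log|f'_\lambda\circ\Psi_\lambda|\,d\nu
\]
at its critical point $\lambda_0$. We will check that all these objects are well defined. Let $d_G(x,y)$ be the infimum of $\int\|\gamma'\|_G$ over the $C^1$ paths $\gamma$ from $x$ to $y$ in $\Omega$. The following is \cite[Theorem 1.1]{BH24}.

\begin{thm}\label{t:main}
If $\Omega$ is a bounded $\Lambda$-hyperbolic component of a parabolic subfamily $\Lambda\subset{\rm poly}^{cm}_D$, then $d_G$ is a distance on $\Omega$.
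\end{thm}

We deduce it from an infinitesimal estimate. The only dynamical assumption needed is:
\begin{itemize}
\item[{\bf (H)}] every critical point in $\C$ lies in the basin of an attracting or parabolic cycle in $\C$.
\end{itemize}
We write $\dot f$ for the derivative of $\lambda\mapsto f_\lambda$ along a tangent vector $v$, and $|q|$ for the Euclidean norm of the coefficients of a polynomial $q$.

\begin{thm}\label{t:bound}
Let $(f_\lambda)_{\lambda\in U}$ be a holomorphic family of monic centered polynomials of degree $D$ satisfying {\bf (H)}, where $U$ is a complex manifold. Then $\langle\cdot,\cdot\rangle_G$ is real-analytic and positive semi-definite. Every point of $U$ has a neighbourhood over which, for some $c>0$ and all tangent vectors $v$,
\[
\|v\|_G\ge c\,|\dot f|.
\]
\end{thm}

In particular, the form on $\Omega$ is Riemannian wherever the critical points are distinct.

The proof of Theorem \ref{t:main} in \cite{BH24} builds the form using the spectral theory of \cite{BD24} and the main result of \cite{IRL12}. It then shows that non-constant paths have positive length, by equidistribution of periodic points and the length spectrum rigidity theorem of Ji and Xie \cite{JX23}; a remark there offers a substitute for the latter. It ends with an induction on the degeneracy loci of the form, on which see Remark \ref{r:example}. The same scheme was later applied to Misiurewicz families \cite{BH25} and to H\'enon maps \cite{BH26}. For hyperbolic maps and $\eta=0$, He and Nie \cite{HN23} obtain non-degeneracy on certain components from the orbit counting theorem of Oh and Winter \cite{OW17}. Non-degeneracy results for Blaschke products are in \cite{HLP25}. We use none of these results.

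\subsection{Strategy of the proof}
Under {\bf (H)}, the B\"ottcher coordinates extend the motion of the Julia set $J$ conformally to the basin of infinity $A$. The velocity $X$ of this motion is holomorphic on $A$ and satisfies $X\circ f=\dot f+f'X$. If $\|v\|_G=0$, the derivative of the potential is a coboundary on $J$. The maximum principle turns this into the statement that $X'$ is continuous up to $J$. It follows that $X$, read through the Poincar\'e function of a repelling cycle, extends to an entire function of polynomial growth. This function must vanish, so $\dot f=0$. The curve selection lemma makes the conclusion locally uniform, and Theorem \ref{t:main} follows by integration.

Several ideas are borrowed. The expression of the Hessian through the pressure comes from \cite{Bri10,McM08,HN23,BH24}. The cohomological equation for $X'$ is McMullen's virtual coboundary equation \cite{McM08}. The use of the measure of maximal entropy to eliminate the derivative of $\delta$ is an infinitesimal version of an argument in \cite{BH24}. Deriving analytic continuation from a coboundary condition goes back at least to Zdunik \cite{Zdu90}, and Poincar\'e functions are used for multiplier rigidity in \cite{EvS11,JX23}. Our spectral estimate adapts the classical one for expanding maps \cite{Rue89}.

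\subsection{Organization of the paper}
Section \ref{s:prelim} contains the reduction to {\bf (H)} and the thermodynamic formalism. The form is constructed in Section \ref{s:form}. Section \ref{s:rigid} contains the main argument, and both theorems are proved in Section \ref{s:metric}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations and definitions}
The space ${\rm poly}^{cm}_D$ is the quotient of the space of marked monic centered polynomials by the group of $(D-1)$-th roots of unity, which acts freely away from $z^D$. Let $\widetilde\Lambda$ and $\widetilde\Omega$ be the preimages of $\Lambda$ and $\Omega$. The function $G_{\lambda_0}$ is unchanged by affine conjugacy. As in \cite{BH24}, we measure lengths on lifts to $\widetilde\Omega$, which we regard as a complex manifold (see also Remark \ref{r:sing}).

The next lemma is standard; compare \cite[Lemma 2.1]{BH24}. It is the only place where boundedness is used.

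\begin{lem}\label{l:H}
Every map in a bounded $\Lambda$-hyperbolic component satisfies {\bf (H)}.
\end{lem}

\begin{proof}
Suppose that $f\in\widetilde\Omega$ has an escaping critical point. The wring deformation \cite{BrH88} gives a holomorphic family $(f_s)_{\re s>0}$ of polynomials quasiconformally conjugate to $f=f_1$, in which the critical escape rates are multiplied by $\re s$. The conjugacies preserve parabolic relations, so $f_s\in\widetilde\Lambda$.

Choose $N$ such that $f^N$ fixes every parabolic point with multiplier $1$. Let $Y\subset\widetilde\Lambda$ be the algebraic set where the number of distinct fixed points of $f_\lambda^N$ is not locally constant. By stability \cite{MSS83} we have $f\notin Y$, so $f_s\notin Y$ for $s$ outside a discrete set. For these $s$, the parabolic points of $f_s$ do not split under perturbation in $\widetilde\Lambda$. Their petals therefore persist, and all critical points are passive near $f_s$. These values of $s$ form a connected set, so the corresponding $f_s$ lie in $\widetilde\Omega$. Letting $\re s\to\infty$ contradicts boundedness.
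\end{proof}

For the rest of this section, $f$ is a monic centered polynomial of degree $D$ satisfying {\bf (H)}. We denote by $A\subset\C$ its basin of infinity and by $J=\partial A$ its Julia set, and we put $u=\log|f'|$ on $J$. The set $\overline A=A\cup J$ contains no critical point. The set $J$ is connected, and it is locally connected by \cite{TY96}. We refer to \cite{Mil06} for B\"ottcher coordinates, Poincar\'e functions and Carath\'eodory's theorem.

Let $\cC$ be the Banach algebra of $\frac12$-H\"older functions $J\to\C$, with norm $\|\cdot\|$, and let $\cC_\R$ be its subspace of real functions. Let $\cA$ be the space of continuous functions on $\overline A$ which are holomorphic on $A$, tend to $0$ at infinity, and restrict to elements of $\cC$. By the maximum principle, restriction identifies $\cA$ with a closed subspace of $\cC$ containing no non-zero constant.

\subsection{Transfer operators}
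For a continuous $\phi\colon J\to\R$, the pressure $\cP(\phi)$ is the supremum of $h_m(f)+\int\phi\,dm$ over the invariant probability measures $m$ on $J$. An equilibrium state is a measure attaining it. Put $\cL_\phi g(y)=\sum_{f(x)=y}e^{\phi(x)}g(x)$. We use two classical facts.
\begin{itemize}
\item[{\bf (P1)}] Every continuous $\phi$ has an equilibrium state, and $\frac1n\log\cL_\phi^n1\to\cP(\phi)$ uniformly on $J$.
\item[{\bf (P2)}] Every invariant probability measure $m$ on $J$ satisfies $h_m(f)\le2\int u\,dm$.
\end{itemize}
For {\bf (P1)}, the map $f|_J$ is open, topologically exact and expansive \cite{DU91}, so it is distance-expanding in a suitable metric and \cite[Chapters 3--4]{PU10} applies. The limit formula passes from potentials that are H\"older in that metric to continuous ones by uniform approximation. Fact {\bf (P2)} is Ruelle's inequality \cite{PU10} together with the non-negativity of Lyapunov exponents \cite{Prz93}.

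The function $p(t)=\cP(-tu)$ is convex, with $p(0)=\log D$ and, by {\bf (P2)}, $p(t)\le0$ for $t\ge2$. Hence
\begin{equation}\label{e:decr}
p(t')<p(t)\qquad\text{whenever } t'>t \text{ and } p(t)>0.
\end{equation}
In particular $p(t)=\eta$ has a unique solution, which is positive. So $\delta$ is well defined.

\begin{prop}\label{p:gap}
Let $\phi=-tu$, where $t\ge0$ and $p(t)>0$.
\begin{enumerate}
\item There is a positive $\varrho\in\cC_\R$ with $\cL_\phi\varrho=e^{p(t)}\varrho$. There is an invariant probability measure $\nu$ of full support such that the operator $Mg=e^{-p(t)}\varrho^{-1}\cL_\phi(\varrho g)$ satisfies $M^ng\to\int g\,d\nu$ exponentially fast in $\cC$, for all $g\in\cC$.
\item The pressure is real-analytic near $\phi$ in $\cC_\R$. Every $\phi'$ near $\phi$ has a unique equilibrium state, which represents $D\cP_{\phi'}$. That of $\phi$ is $\nu$, and $\int u\,d\nu>0$.
\item If $\psi\in\cC_\R$ and $D\cP_\phi(\psi)=D^2\cP_\phi(\psi,\psi)=0$, then $\psi=k\circ f-k$ for some $k\in\cC_\R$.
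\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $T=e^{-p(t)}\cL_\phi$ and fix $n$. As $f^n$ has no critical point on $J$, the $f^n$-preimages of sufficiently close points $y,y'\in J$ come in pairs $x,x'$ with $|x-x'|\le2|(f^n)'(x)|^{-1}|y-y'|$. The weight $|(f^n)'|^{-t}$ is Lipschitz on $J$. Summing over the pairs, and absorbing distant $y,y'$ into the constant $C_n$, we get
\[
\|T^ng\|\le r_n\|g\|+C_n\|g\|_\infty,
\qquad r_n=2e^{-np(t)}\big\|\cL^n_{-(t+1/2)u}1\big\|_\infty .
\]
By {\bf (P1)} and \eqref{e:decr}, $r=\lim r_n^{1/n}=e^{p(t+1/2)-p(t)}<1$. By {\bf (P1)} again, $\|T^n1\|_\infty^{1/n}\to1$, so the spectral radius of $T$ is at least $1$. The unit ball of $\cC$ is compact for the uniform norm. Under these conditions, Hennion's theorem \cite{Hen93} says that the spectrum of $T$ in $\{|\kappa|\ge r'\}$, for any $r'>r$, consists of finitely many eigenvalues of finite multiplicity.

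Take an eigenfunction whose eigenvalue $\kappa$ has maximal modulus, and let $\varrho\in\cC_\R$ be the absolute value of this eigenfunction. Then $T\varrho\ge|\kappa|\varrho\ge\varrho$. If $T\varrho\ne\varrho$, exactness gives $T^N(T\varrho-\varrho)>0$ on $J$ for some $N$. Then $T(T^N\varrho)\ge(1+\epsilon)T^N\varrho$ for some $\epsilon>0$, contradicting $\|T^n1\|_\infty^{1/n}\to1$. Thus $T\varrho=\varrho$ and $|\kappa|=1$, and $\varrho>0$ by exactness.

The operator $M$ is conjugate to $T$, and $M^ng(y)$ is an average of $g$ over $f^{-n}(y)$ with positive weights. Suppose that $Mg=\kappa'g$ with $|\kappa'|=1$, and let $y$ maximize $|g|$. Then $g$ is constant on each set $f^{-n}(y)$. These sets become dense in $J$, so $g$ is constant. There is no Jordan block at $1$, since $M$ does not increase the uniform norm. Hence $1$ is a simple eigenvalue and the rest of the spectrum lies in a smaller disc. So $M^ng$ converges exponentially to a constant $\nu(g)$. The functional $\nu$ is positive and normalized, hence a probability measure, and $\nu\circ M=\nu$. It is invariant because $M(g\circ f)=g$, and it has full support by exactness.

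(2) and (3). The operator $\cL_{\phi'}$ depends analytically on $\phi'\in\cC$. By perturbation theory \cite{Kat95}, its simple leading eigenvalue and the corresponding projection persist analytically for $\phi'$ near $\phi$. For real $\phi'$, this eigenvalue is $e^{\cP(\phi')}$ by {\bf (P1)}. So $\cP$ is analytic near $\phi$. Any equilibrium state $m$ of $\phi'$ satisfies $\cP(\phi'+\psi)\ge\cP(\phi')+\int\psi\,dm$. It therefore represents $D\cP_{\phi'}$, and is unique.

Given $\psi\in\cC_\R$, put
\[
k=\sum_{n\ge1}M^n\big(\psi-\nu(\psi)\big),\qquad \chi=\psi-\nu(\psi)+k-k\circ f,
\]
so that $M\chi=0$. Write $M(e^{s\chi}g_s)=\kappa_sg_s$ for the leading eigenvalue and eigenfunction, with $\nu(g_s)=1$ and $g_0=1$. Differentiation at $s=0$ gives $M\dot g=\dot g+\dot\kappa$. Hence $\dot\kappa=0$, and $\dot g$ is a constant of mean zero. Therefore $g_s=1+O(s^2)$ and $\kappa_s=\nu(e^{s\chi}g_s)=1+\frac12s^2\nu(\chi^2)+O(s^3)$. Since coboundaries do not change the pressure,
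\[
\cP(\phi+s\psi)=\cP(\phi)+s\,\nu(\psi)+\tfrac12s^2\nu(\chi^2)+O(s^3).
\]
This proves (3), as $\nu$ has full support, and shows that $\nu$ is the equilibrium state of $\phi$. Finally, {\bf (P2)} gives $\nu(u)\ge0$ and $0<p(t)\le(2-t)\nu(u)$, so $\nu(u)>0$.
\end{proof}

\section{Analyticity of the Bowen function and of the Hessian form}\label{s:form}

Consider a family as in Theorem \ref{t:bound}. We work in a chart, so that $\lambda$ lies in the unit ball of $\C^n$, and we use the notation of Section \ref{s:prelim} for $f=f_0$.

The B\"ottcher map $B_\lambda(z)=z+O(1/z)$ sends the basin of infinity of $f_\lambda$ conformally onto $\{|\xi|>1\}$, and depends holomorphically on $\lambda$. So $\Psi_\lambda=B_\lambda^{-1}\circ B_0$ is a holomorphic motion of $A$. By the $\lambda$-lemma \cite{MSS83} it extends to a holomorphic motion of $\overline A$, with
\begin{equation}\label{e:conj}
\Psi_\lambda\circ f=f_\lambda\circ\Psi_\lambda .
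\end{equation}
On $J$ this is the motion in the definition of $G_0$, since both follow the repelling periodic points.

\begin{lem}\label{l:motion}
The map $\lambda\mapsto\Psi_\lambda-{\rm id}\in\cA$ is holomorphic near $0$.
\end{lem}

\begin{proof}
By Koebe's theorem, $J_\lambda\subset\{|z|\le2\}$. For distinct $z,z'\in J$, the function $\log\big(5/|\Psi_\lambda(z)-\Psi_\lambda(z')|\big)$ is thus positive and pluriharmonic in $\lambda$. Harnack's inequality gives $|\Psi_\lambda(z)-\Psi_\lambda(z')|\le(5|z-z'|)^{1/2}$ for $|\lambda|\le1/3$. So $\Psi_\lambda-{\rm id}$ is bounded in $\cA$. It is holomorphic in $\lambda$ at each point of $\overline A$, and Cauchy's estimates show that its Taylor series converges in $\cA$.
\end{proof}

It follows that $u_\lambda=\log|f'_\lambda\circ\Psi_\lambda|\in\cC_\R$ is real-analytic in $\lambda$ near $0$. Put $\phi_\lambda=-\delta(\lambda)u_\lambda$. Pressure and equilibrium states are invariant under conjugacy, so we compute them on $J$. A dot denotes the derivative at $\lambda$ in a direction $v\in\C^n$, and $X=\dot\Psi\in\cA$. From \eqref{e:conj} and the definition of $u_\lambda$,
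\begin{equation}\label{e:dots}
X\circ f=\dot f\circ\Psi_\lambda+(f'_\lambda\circ\Psi_\lambda)X,
\qquad
\dot u=\re\frac{\dot f'\circ\Psi_\lambda+(f''_\lambda\circ\Psi_\lambda)X}{f'_\lambda\circ\Psi_\lambda}.
\end{equation}

\begin{prop}\label{p:form}
Near $0$, the function $\delta$ is real-analytic, $G_\lambda$ has a critical point at $\lambda$, and
\begin{equation}\label{e:hess}
D\cP_{\phi_\lambda}(\dot\phi)=0,\qquad \|v\|_G^2=D^2\cP_{\phi_\lambda}(\dot\phi,\dot\phi).
\end{equation}
In particular, $\langle\cdot,\cdot\rangle_G$ is real-analytic and positive semi-definite.
\end{prop}

\begin{proof}
By Proposition \ref{p:gap}(2), $\cP(-tu_\lambda)$ is analytic near $(t,\lambda)=(\delta(0),0)$, and its derivative in $t$ is negative. The implicit function theorem shows that $\delta$, and hence $\phi_\lambda$, is analytic. The same proposition gives $G_\lambda(\lambda')=-D\cP_{\phi_\lambda}(\phi_{\lambda'})$. Differentiating $\cP(\phi_{\lambda+\tau v})=\eta$ once and twice at $\tau=0$ yields
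\[
D\cP_{\phi_\lambda}(\dot\phi)=0,\qquad
D^2\cP_{\phi_\lambda}(\dot\phi,\dot\phi)=-D\cP_{\phi_\lambda}(\ddot\phi).
\]
The first identity says that $\lambda$ is a critical point of $G_\lambda$. The right-hand side of the second is the Hessian of $G_\lambda$ in the direction $v$. Semi-definiteness follows from the convexity of $\cP$.
\end{proof}

\section{Infinitesimal rigidity}\label{s:rigid}

The following proposition is the core of the proof. It concerns a single monic centered polynomial $f$ of degree $D$ satisfying {\bf (H)}.

\begin{prop}\label{p:rigid}
Let $X\in\cA$, and let $q$ be a polynomial of degree at most $D-2$ such that
\begin{equation}\label{e:X}
X\circ f=q+f'X\quad\text{on }\overline A.
\end{equation}
Put $w=(q'+f''X)/f'$. Suppose that $bu+\re w=g\circ f-g$ on $J$, for some $b\in\R$ and $g\in\cC_\R$. Then $X=0$ and $q=0$.
\end{prop}

\begin{proof}
{\bf Step 1: $X'$ extends continuously to $\overline A$.}
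We have $w\in\cA$, and differentiating \eqref{e:X} gives
\begin{equation}\label{e:virtual}
w=X'\circ f-X'\quad\text{on }A.
\end{equation}
Apply Proposition \ref{p:gap} with $t=0$, and call the resulting measure $\mu$. Here $M$ is the plain average over the $D$ preimages, so it preserves $\cA$. The constant $\int w\,d\mu=\lim M^nw$ therefore belongs to $\cA$, and is zero. Integrating the hypothesis gives $b\int u\,d\mu=0$, so $b=0$.

The series $k=\sum_{n\ge1}M^nw$ converges in $\cA$. On $J$ we have $\re M^nw=M^{n-1}g-M^ng$, so $\re k=g-\int g\,d\mu$. Thus $w-k\circ f+k\in\cA$ has zero real part on $J$, and it vanishes by the maximum principle. By \eqref{e:virtual}, the function $X'-k$ is $f$-invariant on $A$. It tends to $0$ at infinity, so $X'=k$.

\medskip
{\bf Step 2: $X$ lifts to an entire function.}
Equation \eqref{e:X} implies the same equation for any iterate of $f$, with another polynomial $q$. To prove that $X=0$ we may thus assume that $f$ has a repelling fixed point $z_0$, of multiplier $\rho$. Its Poincar\'e function is the entire function $\Phi$ with
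\[
\Phi(0)=z_0,\qquad \Phi'(0)=1,\qquad \Phi(\rho\zeta)=f(\Phi(\zeta)).
\]
The open set $V=\Phi^{-1}(A)$ satisfies $\rho V=V$ and $0\in\partial V$. We claim that $X\circ\Phi$ extends from $V$ to an entire function.

Let $W$ be a disc centered at $0$ on which $\Phi$ is injective, and put $Z=(X\circ\Phi)/\Phi'$ on $V\cap W$. Equation \eqref{e:X} becomes
\[
Z(\zeta)-\rho Z(\zeta/\rho)=R(\zeta),\qquad\text{where } R(\zeta)=\frac{q(\Phi(\zeta/\rho))}{\Phi'(\zeta)}
\]
is holomorphic on all of $W$. Hence $Z'(\zeta)-Z'(\zeta/\rho)=R'(\zeta)$. By Step 1, the derivative $Z'=X'\circ\Phi-Z\Phi''/\Phi'$ has a limit $a$ as $\zeta\to0$ in $V$. It follows that $R'(0)=0$ and
\[
Z'(\zeta)=a+\sum_{n\ge0}R'(\zeta/\rho^n)\qquad\text{on }V\cap W.
\]
The right-hand side is holomorphic on $W$. Let $\widetilde Z$ be its primitive with $\widetilde Z(0)=X(z_0)$. Then $Z-\widetilde Z$ is locally constant on $V\cap W$ and tends to $0$ at $0$.

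Since $J$ is locally connected, the inverse of the B\"ottcher map extends continuously to the unit circle. So, as $z\to z_0$ in $A$, we can join $z$ to $z_0$ by a path in $A\cup\{z_0\}$ whose diameter tends to $0$. Lifting these paths to $W$ shows that $Z=\widetilde Z$ on $V$ near $0$.

Thus $E=\Phi'\widetilde Z$ is holomorphic near $0$ and agrees there with $X\circ\Phi$ on $V$. By \eqref{e:X} and the identity theorem,
\begin{equation}\label{e:E}
E(\rho\zeta)=q(\Phi(\zeta))+f'(\Phi(\zeta))E(\zeta)
\end{equation}
near $0$. This equation extends $E$ to an entire function. As $X\circ\Phi$ satisfies the same equation, $E=X\circ\Phi$ on all of $V$.

\medskip
{\bf Step 3: the entire function vanishes.}
On $V$ the function $E$ is bounded, because $X$ is. On $\C\setminus V$, which is also invariant under $\zeta\mapsto\rho^{\pm1}\zeta$, the function $\Phi$ takes values in the compact set $\C\setminus A$. There \eqref{e:E} gives $|E(\rho\zeta)|\le C(1+|E(\zeta)|)$ for a constant $C$. Hence $E$ has polynomial growth on $\C$, and it is a polynomial by Liouville's theorem. For $\zeta\in V$,
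\[
E(\rho^n\zeta)=X\big(f^n(\Phi(\zeta))\big)\longrightarrow0,
\]
so $E=0$. Therefore $X$ vanishes on the open set $\Phi(V)$, and hence on the connected set $A$. By \eqref{e:X}, $q=0$.
\end{proof}

\section{The Hessian form defines a path metric}\label{s:metric}

\subsection{Proof of Theorem \ref{t:bound}}
We keep the notation of Section \ref{s:form}. In view of Proposition \ref{p:form}, only the inequality near $\lambda=0$ remains to be proved. We use the curve selection lemma \cite{Loj65}: if $F$ is real-analytic near $0\in\R^N$ and $0$ is in the closure of $\{F>0\}$, then there is a real-analytic arc $\gamma$ with $\gamma(0)=0$ and $F(\gamma(s))>0$ for small $s>0$.

Suppose that the inequality fails in every neighbourhood of $0$, for every $c>0$. Since it is homogeneous in $v$, the origin is in the closure of
\[
\big\{(\lambda,v,\epsilon):\ \epsilon^2|\dot f|^2-\|v\|_G^2>0\big\}.
\]
Take an analytic arc $(\lambda_s,v_s,\epsilon_s)$ which starts at the origin and lies in this set for $s>0$. A subscript $s$ will indicate derivatives at $\lambda_s$ in the direction $v_s$.

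The pair $(\dot f_s,X_s)$ is analytic in $s$, with $X_s\in\cA$, and $\dot f_s\neq0$ for $s>0$. If $m$ is its order of vanishing at $s=0$, then
\[
s^{-m}(\dot f_s,X_s)\longrightarrow(q,X)\ne(0,0),
\]
where $\deg q\le D-2$ and $X\in\cA$. By \eqref{e:dots}, the pair $(q,X)$ satisfies \eqref{e:X}, and $s^{-m}\dot u_s\to\re w$ in $\cC_\R$, with $w$ as in Proposition \ref{p:rigid}.

We have $\dot\phi_s=-\dot\delta_su_{\lambda_s}-\delta(\lambda_s)\dot u_s$. Since $D\cP_{\phi_0}(u)>0$, the first identity in \eqref{e:hess} shows that $s^{-m}\dot\delta_s$ converges too. So, for some $b\in\R$,
\[
s^{-m}\dot\phi_s\longrightarrow\psi=-\delta(0)\,(bu+\re w)\quad\text{in }\cC_\R.
\]
Passing to the limit in \eqref{e:hess} gives $D\cP_{\phi_0}(\psi)=0$ and
\[
0\le D^2\cP_{\phi_0}(\psi,\psi)=\lim_{s\to0^+}s^{-2m}\|v_s\|_G^2\le\lim_{s\to0^+}\epsilon_s^2\,|s^{-m}\dot f_s|^2=0.
\]
By Proposition \ref{p:gap}(3), $\psi$ is a coboundary. As $\delta(0)>0$, Proposition \ref{p:rigid} gives $(q,X)=(0,0)$, a contradiction.\qed

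\subsection{Proof of Theorem \ref{t:main}}
By Lemma \ref{l:H}, Theorem \ref{t:bound} applies to $\widetilde\Omega$. The form is continuous and $\Omega$ is connected, so $d_G$ is a finite pseudo-distance.

Let $x\neq y$ in $\Omega$, and let $\lambda_0\in\widetilde\Omega$ be a lift of $x$. The point $y$ has finitely many lifts, and a polynomial has finitely many markings. We can therefore choose a closed coordinate ball $\mathbb B$ centered at $\lambda_0$ which contains no lift of $y$, on which $\|v\|_G\ge c|\dot f|$ with $c>0$, and such that
\[
r=\min_{\lambda\in\partial\mathbb B}|f_\lambda-f_{\lambda_0}|>0.
\]
A path $\gamma$ from $\lambda_0$ to a lift of $y$ meets $\partial\mathbb B$ at a first time $\tau_0$. Its length is at least
\[
c\int_0^{\tau_0}\Big|\frac{d}{d\tau}f_{\gamma(\tau)}\Big|\,d\tau\ \ge\ c\,|f_{\gamma(\tau_0)}-f_{\lambda_0}|\ \ge\ cr.
\]
Hence $d_G(x,y)\ge cr>0$.\qed

\begin{rmk}
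The null vectors of the form are exactly those with $\dot f=0$. Indeed, at the base point, $\dot f=0$ gives $X=(X\circ f^n)/(f^n)'\to0$ on $A$, so $\dot u=0$ and $\dot\phi=0$. Marking the critical points does create such vectors, for instance $\partial/\partial a$ at $a=0$ in the family $z^3-3a^2z+b$. So the form in Theorem \ref{t:main} need not be Riemannian everywhere.
\end{rmk}

\begin{rmk}\label{r:sing}
Theorem \ref{t:bound} does not require $\lambda\mapsto f_\lambda$ to be injective. If $\widetilde\Omega$ has singular points, the theorem applies to a resolution of singularities, and lengths can be measured there. By properness, a single constant $c$ works above a compact neighbourhood of any point, and the proof of Theorem \ref{t:main} is unchanged.
\end{rmk}

\begin{rmk}\label{r:example}
For a semi-definite analytic form, positivity of the length of every non-constant path does not imply that the infimum of lengths is a distance. On $\R^3$, the form
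\[
(dz-x\,dy+y\,dx)^2+(x^2+y^2)^2(dx^2+dy^2)
\]
is definite off the $z$-axis and restricts to $dz^2$ on it, so non-constant $C^1$ paths have positive length. Yet the helix $(r\cos\theta,r\sin\theta,r^2\theta)$, $0\le\theta\le r^{-2}$, has length $r$, and its endpoints tend to $(0,0,0)$ and $(0,0,1)$ as $r\to0$. These two points are thus at distance zero. The final step of \cite[Section 5.4]{BH24} therefore needs some input beyond analyticity and positivity of lengths. Theorem \ref{t:bound} provides it.
\end{rmk}

\end{document}
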